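\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\roman*)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\let\setminus=\smallsetminus
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The size of canonical graph decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graph-decomposition, local covering, tangle, accessibility, splitting over finite groups, undecidability}
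\subjclass[2020]{05C83, 05C25, 05C63, 20E08, 20F10, 57M15}

\begin{abstract}
Diestel, Jacobs, Knappe and Kurkofka proved that, for every locality parameter~$r$, every finite connected graph~$G$ has a canonical decomposition modelled on some finite graph $H(G,r)$. We bound the size of this model, and we determine for which~$r$ it is linear in the size of~$G$. If $G$ has $n$ vertices and $m\ge1$ edges, then $H(G,r)$ has fewer than $4m$ edges when $r\le 7$, whereas for every $r\ge 8$ it can have $m^{1+\varepsilon}$ edges. For all $r\ge4$ it has at most $4n^{3/2}$ edges.

Our method extends to Cayley graphs and quasi-transitive graphs, and it gives a short new proof that the decomposition exists. Although $H(G,r)$ is small, it is not computable for any $r\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A model of a large graph is useful to the extent that it is small. Diestel, Jacobs, Knappe and Kurkofka~\cite{DJKK} showed that every finite connected graph~$G$ has, for each integer $r>0$, a canonical decomposition into local parts whose relative position is recorded by another finite graph $H(G,r)$. Here a cycle counts as local if it has length at most~$r$. Their construction passes through a covering graph that is usually infinite, and their theorem gives no estimate for the size of $H(G,r)$. In this paper we supply one.

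Write $|G|$ and $\|G\|$ for the numbers of vertices and edges of~$G$. If $G$ has minimum degree at least~$3$ and no cycle of length at most~$r$, then $H(G,r)$ has exactly $2\|G\|$ edges (Example~\ref{ex:girth}). The most one can hope for, then, is a bound linear in~$\|G\|$. We prove such a bound for small~$r$, and a polynomial bound that does not depend on~$r$.

\begin{mainresult}\label{main:upper}
Let $G$ be a finite connected graph with at least one edge, and let $r>0$ be an integer.
\begin{enumerate}
\item If $r\le 7$, then $\|H(G,r)\|\le 4\|G\|-|G|$.
\item If $r\ge 4$, then $\|H(G,r)\|\le 4\,|G|^{3/2}$.
\end{enumerate}
\end{mainresult}

\noindent
The bound in~(i) is best possible up to a factor of~$2$ for every $r\le7$. The bound in~(ii) has the right order of magnitude for $r\in\{4,5\}$, and it fails for $r\le3$.

The restriction to $r\le7$ in~(i) is necessary. The linear bound fails for all larger~$r$, and by a polynomial factor.

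\begin{mainresult}\label{main:lower}
There is an $\varepsilon>0$ such that for every $r\ge8$ there are arbitrarily large finite connected simple graphs~$G$ with $\|H(G,r)\|\ge\|G\|^{1+\varepsilon}$.
\end{mainresult}

\noindent
Thus \emph{the size of $H(G,r)$ is linear in the size of~$G$ if and only if $r\le7$.} We do not determine the correct exponent for $r\ge8$; it lies between $1+10^{-4}$ and~$3/2$. Nor do we know whether the factor~$4$ in Theorem~\ref{main:upper}\,(i) can be lowered to~$2$.

The decomposition theorem of~\cite{DJKK} also covers locally finite quasi-transitive graphs, and hence finitely generated groups. The model can then be infinite, and we count its edges up to symmetry.

\begin{mainresult}\label{main:qt}
Let $G$ be a connected locally finite graph, let $r\ge2$, and let $\Gamma\le\Aut(G)$ have finitely many vertex orbits, represented by $v_1,\dots,v_n$. Then $\Gamma$ has at most
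\[
3\sum_{i=1}^n\big|B_G(v_i,\lfloor r/8\rfloor+1)\big|
\]
orbits on the edges of $H(G,r)$. If $G$ is the Cayley graph of\/~$\Gamma$ for a non-empty generating set~$S$ and $r\le7$, then there are fewer than $4|S|$ such orbits.
\end{mainresult}

\noindent
Here $B_G(v,j)$ is the set of vertices at distance at most~$j$ from~$v$.

\subsection{The model $H(G,r)$}\label{sub:model}

Call a cycle \emph{short} if its length is at most~$r$. Let $\pi_1^r(G)$ be the normal subgroup of $\pi_1(G)$ generated by the short cycles. The corresponding covering $G_r\to G$ is the \emph{$r$-local covering} of~$G$, and its group of deck transformations is $\cD_r(G)=\pi_1(G)/\pi_1^r(G)$.

A separation of~$G_r$ is \emph{relevant} if it has minimum order among those that distinguish some given pair of tangles. For every distinguishable pair of tangles, consider its distinguishing separations of minimum order, and select those that cross the fewest relevant separations. The selected separations form a nested set $N(G_r)$~\cite{CK}. It is shown in~\cite{DJKK} that, for connected, locally finite and quasi-transitive~$G$, this set is well defined and is the set of separations induced by a canonical tree-decomposition of~$G_r$. If $T$ is its decomposition tree, then $H(G,r)$ is the orbit graph $T/\cD_r(G)$. So the edges of $H(G,r)$ are the $\cD_r(G)$-orbits in $N(G_r)$, and it is these that we have to count.

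\subsection{Relation to accessibility}

The proof in~\cite{DJKK} rests on a theorem of Hamann~\cite{Hamann}, which extends Dunwoody's theorem~\cite{Dun85} that finitely presented groups are accessible. Both theorems have quantitative proofs. Dunwoody bounds the number of non-parallel tracks in a finite 2-complex in terms of its size, including its number of 2-cells. Hamann bounds the number of orbits in a nested invariant family of minimal edge cuts by $2^{r+1}$ times the number of orbits of generating cycles. Linnell~\cite{Linnell} and Weidmann~\cite{Weidmann} obtain bounds for splittings of groups that involve only the number of generators, but they need a bound on the orders of the finite edge groups.

These results are about ends and splittings of groups, while $N(G_r)$ has to distinguish the finite tangles too. Moreover, $G$~can have far more short cycles than edges, and we shall see that the orders of the edge groups admit no computable bound. Our Theorem~\ref{thm:count} involves neither of these quantities. It applies to every invariant nested set of tight separations, and hence to the other trees of tangles that have been proposed in place of $N(G_r)$. It also replaces both Hamann's theorem and the analysis of one-ended parts in the existence proof of~\cite{DJKK}; see Corollary~\ref{cor:existence}.

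\subsection{Overview of the proofs}

For the upper bounds we give the edges of~$T$ rational weights, possibly negative, that are constant on orbits. These weightings form a vector space of dimension $\|H(G,r)\|$. Every vertex of~$G_r$ has a natural position in~$T$. We show that a weighting is essentially determined by the weighted distances between the positions of vertices at distance at most $2\lfloor r/8\rfloor+2$ in~$G_r$. It then remains to count linear equations. The inspiration is the classical fact that a system of normal curves, or tracks, in a triangulated complex is determined by its intersection numbers with the edges.

For $r\le7$ it suffices to look at the neighbourhoods of single vertices. The reason is that the only obstruction is a short cycle that visits four branches of~$T$ at some node and has at least two consecutive vertices in each of them. For Theorem~\ref{main:lower} we build graphs in which superlinearly many short cycles behave like this, each at a node of its own. Each of these cycles imposes one commutator relation on~$\cD_r(G)$, and each such relation adds one term to a long chain of amalgams over finite groups.

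\subsection{A by-product: the model is not computable}

Jacobs, Knappe and Kurkofka~\cite{JKK} gave an algorithm for a version of the decomposition that uses only separations of order below a certain threshold $K(G,r)$. In view of Theorem~\ref{main:upper} one might hope to compute all of $H(G,r)$. The tools we need for Theorem~\ref{main:lower} show that this is impossible.

\begin{mainresult}\label{main:undec}
Fix $r\ge3$.
\begin{enumerate}
\item No algorithm decides, given a finite connected graph~$G$, whether $H(G,r)$ is a tree.
\item No computable function of~$|G|$ bounds the orders of the separations in $N(G_r)$ for all finite connected graphs~$G$.
\end{enumerate}
\end{mainresult}

\subsection{Structure of the paper}

Section~\ref{sec:term} fixes terminology and lists the results we quote. Section~\ref{sec:count} contains the counting theorem behind our upper bounds. In Section~\ref{sec:deck} we show how to prescribe the group $\cD_r(G)$, and in Section~\ref{sec:long} we construct the graphs and groups needed for the lower bound. The four theorems above are deduced in Section~\ref{sec:proofs}.

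\section{Terminology}\label{sec:term}

\noindent
We use the terminology of~\cite{DJKK}. In particular, graphs may have loops and parallel edges unless they are called simple. We write $d(v)$ for the degree of a vertex~$v$.

\subsection{Separations and tree-decompositions}

A \emph{separation} of a graph~$X$ is a pair $\{A,B\}$ with $A\cup B=V(X)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is the size of its \emph{separator} $A\cap B$. It is \emph{tight} if each of $A\setminus B$ and $B\setminus A$ contains a component of $X-(A\cap B)$ in which every vertex of $A\cap B$ has a neighbour. Two separations are \emph{nested} if they can be written as $\{A,B\}$ and $\{A',B'\}$ with $A\subseteq A'$ and $B\supseteq B'$.

In a tree-decomposition $(T,(V_t)_{t\in T})$ of~$X$, every edge~$e$ of~$T$ \emph{induces} a separation, whose sides are the unions of the bags in the two components of $T-e$. We denote its separator by~$S_e$. For a vertex~$v$ let $T_v$ be the subtree of~$T$ on the nodes~$t$ with $v\in V_t$. Then $v\in S_e$ if and only if $e$ is an edge of~$T_v$.

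The following is classical for finite~$X$; for infinite~$X$ see \cite[Lemmas 7.2, 7.4 and~7.5]{DJKK}.

\begin{lemma}\label{lem:td}
Let a group~$\Gamma$ act on a connected locally finite graph~$X$, and let $N$ be a $\Gamma$-invariant nested set of tight separations of bounded order. Then $X$ has a tree-decomposition on which $\Gamma$ acts, in which all the trees~$T_v$ are finite, and whose edges induce the elements of~$N$, each exactly once.
\end{lemma}

\subsection{Local coverings}

Let $G$ be connected, locally finite and quasi-transitive. We need the following facts from~\cite{DJKK}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L:cycles} The binary cycle space of~$G_r$ is generated by its short cycles \cite[Lemma~4.6]{DJKK}.
\item\label{L:balls} For $j\le r/2$, the covering maps $B_{G_r}(\hat v,j)$ bijectively to $B_G(v,j)$ whenever $\hat v$ is a lift of~$v$ \cite[Lemma~4.3]{DJKK}.
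\item\label{L:lift} Every automorphism of~$G$ lifts to~$G_r$ \cite[Lemma~3.11]{DJKK}.
\item\label{L:N} The set $N(G_r)$ is nested and invariant under $\Aut(G_r)$. It consists of tight separations of bounded order, and it distinguishes all the ends of~$G_r$ \cite[Sections 5 and~8]{DJKK}.
\end{enumerate}

\subsection{Groups}

The \emph{length} of a finite presentation is the number of its generators plus the total length of its relators. We use Bass--Serre theory freely. We also use two standard facts about ends, for which see~\cite{SW}. First, a direct product of two infinite finitely generated groups has one end. Second:
\begin{enumerate}[label=(E)]
\item\label{E} If a finitely generated group with at most one end acts on a tree with finite edge stabilisers, then it fixes a node or the midpoint of an edge.
\end{enumerate}

\section{Counting nested separations}\label{sec:count}

\noindent
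All our upper bounds come from the following theorem. Throughout this section let
\[
\sigma:=\lfloor r/8\rfloor+1,\qquad\text{so that}\qquad r\le 8\sigma-1 .
\]

\begin{theorem}\label{thm:count}
Let $X$ be a connected locally finite graph whose binary cycle space is generated by its short cycles. Let $\Gamma$ act on~$X$ with finitely many vertex orbits, represented by $v_1,\dots,v_n$, and with $m$ edge orbits. Let $N$ be a $\Gamma$-invariant nested set of tight separations of finite order.
\begin{enumerate}
\item If $r\le7$ and $m\ge1$, then $|N/\Gamma|\le 2m+\sum_{i=1}^n(d(v_i)-1)$.
\item Let $\cY$ be a finite family of finite vertex sets such that every ball $B_X(v,\sigma)$ lies in $\gamma Y$ for some $\gamma\in\Gamma$ and $Y\in\cY$. Then $|N/\Gamma|\le3\sum_{Y\in\cY}|Y|$.
\end{enumerate}
\end{theorem}

\subsection{Weightings}

It suffices to prove these bounds for every finite union of orbits in~$N$. So we may assume that $N/\Gamma$ is finite. Then Lemma~\ref{lem:td} provides a tree-decomposition $(T,(V_t)_{t\in T})$, which we fix. We view $T$ as a 1-complex, and by a \emph{point} of~$T$ we mean a node or the midpoint of an edge. For every vertex $v\in X$ let $\bar v$ be the centre of the finite tree~$T_v$. This is a point, and $v\mapsto\bar v$ commutes with the action of~$\Gamma$. We say that two vertices $u,v$ \emph{touch at} a node~$t$ if $T_u\cap T_v=\{t\}$. In that case $t$ lies on the path from $\bar u$ to~$\bar v$.

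A \emph{weighting} is a $\Gamma$-invariant function $\mu\colon E(T)\to\Q$. The weightings form a vector space of dimension $|N/\Gamma|$. For points $x,y$ let $\mu(x,y)$ be the total weight of the path from $x$ to~$y$, where half an edge has half its weight. This depends linearly on~$\mu$.

\begin{lemma}\label{lem:key}
Let $\mu$ be a weighting such that
\begin{enumerate}[label={\normalfont(W\arabic*)}]
\item\label{W1} $\mu(\bar u,\bar v)=0$ whenever $u$ and $v$ have distance at most $2\sigma$ in~$X$;
\item\label{W2} $\mu(\bar u,t)=0$ whenever $u$ and one of its neighbours touch at~$t$.
\end{enumerate}
Then $\mu=0$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:key}}

Fix a node~$t$. Each edge~$e$ at~$t$ lies in its own component of the space $T\setminus\{t\}$. Give a vertex $v\in X$ the \emph{colour}~$e$ if $\bar v$ lies in that component, and the colour \emph{blank} if $\bar v=t$. Put $\ell(v):=\mu(\bar v,t)$. If $u$ and~$v$ have different colours, then the path from $\bar u$ to~$\bar v$ contains~$t$. Hence \ref{W1} gives
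\begin{equation}\label{eq:opp}
\ell(u)=-\ell(v)\quad\text{whenever $u,v$ have different colours and distance at most $2\sigma$.}
\end{equation}

For an edge $e=tt'$ let $\{A_e,B_e\}$ be the separation it induces, with $V_{t'}\subseteq A_e$ and $V_t\subseteq B_e$. All the vertices in $A_e\setminus B_e$ have colour~$e$, and no vertex in $B_e\setminus A_e$ does. Let $F_e$ be the set of edges of~$X$ with exactly one endvertex of colour~$e$. Then every edge in~$F_e$ has an endvertex in~$S_e$. Conversely, by tightness, every vertex of~$S_e$ is incident with an edge in~$F_e$. As $X$ is connected, $S_e$ and~$F_e$ are non-empty.

Our first lemma is a version for separators of a parity argument in \cite[Section~2]{Hamann}.

\begin{lemma}\label{lem:parity}
Let $\chi$ be a function on~$F_e$ that agrees on any two edges with a common endvertex. Suppose that every short cycle has an even number of edges in each fibre of~$\chi$. Then $\chi$ is constant.
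\end{lemma}

\begin{proof}
Every cycle is a sum of short cycles, so it too has an even number of edges in each fibre. Let $s,s'\in S_e$ be distinct. By tightness there is a cycle that consists of an $s$--$s'$ path through $A_e\setminus B_e$ and an $s$--$s'$ path through $B_e\setminus A_e$. It has exactly two edges in~$F_e$, one at~$s$ and one at~$s'$. These must lie in the same fibre. So $\chi$ takes the same value at~$s$ as at~$s'$.
\end{proof}

An \emph{arc} of a cycle~$C$ is a subpath of~$C$. It is \emph{flanked} by the vertices that precede and follow it on~$C$.

\begin{lemma}\label{lem:const}
For every edge~$e$ at~$t$ there is a number~$\ell_e$ such that $\ell(u)=\ell_e$ and $\ell(v)=-\ell_e$ whenever $uv\in F_e$ and $u$ has colour~$e$.
\end{lemma}

\begin{proof}
For such an edge put $\chi(uv):=\ell(u)$, which equals $-\ell(v)$ by~\eqref{eq:opp}. Then $\chi$ agrees on edges with a common endvertex.

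Let $C$ be a short cycle that meets~$F_e$. Divide its vertices into two classes, those of colour~$e$ and the others. Since $r\le8\sigma-1$, one class has at most $4\sigma-1$ vertices. Consider a maximal arc within this class, flanked by $x$ and~$y$. It contains a vertex~$w$ at distance at most $2\sigma$ from both $x$ and~$y$. By~\eqref{eq:opp} we have $\ell(x)=-\ell(w)=\ell(y)$. So $\chi$ agrees on the two edges by which $C$ enters and leaves the arc. These pairs of edges partition $F_e\cap E(C)$. Now apply Lemma~\ref{lem:parity}.
\end{proof}

\begin{lemma}\label{lem:zero}
We have $\ell_e=0$ for every edge~$e$ at~$t$.
\end{lemma}

\begin{proof}
Suppose not. Let $J$ be the simple graph on the colours that occur, in which two colours are adjacent if some edge of~$X$ joins vertices of these colours. Then $J$ is connected, and every edge at~$t$ is a vertex of~$J$. Put $\ell_{\rm blank}:=0$. By Lemma~\ref{lem:const}, adjacent colours $e,e'$ satisfy $\ell_e=-\ell_{e'}$. Hence all the $\ell_e$ are non-zero, no vertex is blank, and $J$ is bipartite. Moreover:
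\begin{equation}\label{eq:long}
\parbox{0.85\textwidth}{If $xw_1\dots w_ky$ is a path with $k\ge1$ in which all the $w_i$ have colour~$e$, and $x$ and~$y$ have two different colours other than~$e$, then $k\ge2\sigma$.}
\end{equation}
Indeed, $\ell(x)=\ell(y)=-\ell_e\ne0$ by Lemma~\ref{lem:const}, so by~\eqref{eq:opp} the distance between $x$ and~$y$ exceeds~$2\sigma$.

We claim that every short cycle~$C$ has an even number of edges between any two different colours. The pairs of colours for which this number is odd form a finite subgraph of~$J$ in which all degrees are even. If it has an edge, it contains a cycle, which has at least four colours since $J$ is bipartite. Let $e$ be one of these colours. Then $C$ has an odd number of edges between $e$ and some other colour. So some maximal arc of colour~$e$ is flanked by two different colours, and by~\eqref{eq:long} it has at least $2\sigma$ vertices. Thus $C$ has at least $8\sigma>r$ vertices. This contradiction proves the claim.

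Now fix~$e$, and map every edge in~$F_e$ to the colour of its endvertex not coloured~$e$. By~\eqref{eq:long} with $k=1$, this map agrees on edges with a common endvertex. By the claim and Lemma~\ref{lem:parity} it is constant. So every colour has exactly one neighbour in~$J$. As $J$ is connected, $t$~has exactly two incident edges $e$ and~$e'$.

If $V_t\subseteq S_e\cap S_{e'}$, then $e$ and~$e'$ both induce the separation $\{A_e,A_{e'}\}$, contrary to Lemma~\ref{lem:td}. So we may assume that there is a vertex $v\in V_t\setminus S_{e'}$. As $v$ is not blank, we have $T_v\ne\{t\}$. Hence $t$ is a leaf of~$T_v$, with incident edge~$e$. So $v$ lies in~$S_e$ and has colour~$e$. By tightness, $v$~has a neighbour $w\in B_e\setminus A_e$. The tree~$T_w$ meets~$T_v$ and lies in the component of $T-e$ that contains~$t$, so $v$ and~$w$ touch at~$t$. Since $vw\in F_e$, condition~\ref{W2} gives $\ell_e=\ell(v)=0$, a contradiction.
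\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $e=tt'$ be any edge of~$T$, and pick $s\in S_e$. As $s$ is incident with an edge in~$F_e$, Lemmas \ref{lem:const} and~\ref{lem:zero} give $\mu(\bar s,t)=0$. The same argument at the node~$t'$ gives $\mu(\bar s,t')=0$. But $\mu(e)$ is the sum of these two numbers if $\bar s$ is the midpoint of~$e$, and otherwise it is their difference, up to sign. Hence $\mu(e)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

By Lemma~\ref{lem:key}, any system of homogeneous linear equations in~$\mu$ that implies \ref{W1} and~\ref{W2} has at least $|N/\Gamma|$ equations. For a finite set~$Y$ of vertices, let its \emph{hull} be the smallest connected subspace of~$T$ that contains $\bar v$ for all $v\in Y$. This is a finite tree with at most $|Y|$ leaves. So it has at most $\max(|Y|-2,0)$ \emph{branch nodes}, nodes of degree at least~$3$.

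\begin{proof}[Proof of~{\rm(i)}]
Here $\sigma=1$. For one edge~$uv$ from each orbit impose $\mu(\bar u,\bar v)=0$, and if $u$ and~$v$ touch at a node~$t$ impose also $\mu(\bar u,t)=0$. Then $\mu(\bar v,t)=0$ too. Since $\mu$ is invariant, these at most $2m$ equations imply \ref{W2}, and \ref{W1} for adjacent vertices.

For each $v=v_i$ impose $\mu(\bar v,b)=0$ for the at most $d(v)-1$ branch nodes~$b$ of the hull of $B_X(v,1)$. Let $x,y$ be neighbours of~$v$, and let $b$ be the median of $\bar x$, $\bar v$ and~$\bar y$. Then $b$ is one of these three points or a branch node, so $\mu(\bar v,b)=0$. Therefore
\[
\mu(\bar x,\bar y)=\mu(\bar x,\bar v)+\mu(\bar v,\bar y)-2\mu(\bar v,b)=0 .
\]
By invariance, \ref{W1} holds for all pairs at distance~$2$.
\end{proof}

\begin{proof}[Proof of~{\rm(ii)}]
Let $Y\in\cY$. In the hull of~$Y$ mark the points~$\bar v$ with $v\in Y$, the branch nodes, and the nodes at which two vertices of~$Y$ touch. To count the last of these, root $T$ anywhere. If $u$ and~$v$ touch at~$t$, then $t$ is the node nearest to the root in~$T_u$ or in~$T_v$, as otherwise both trees would contain the parent of~$t$. So there are at most $|Y|$ such nodes, and at most $3|Y|$ marked points in all. They cut the hull into at most $3|Y|$ paths. Impose that each of these paths has weight~$0$.

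Then \ref{W1} and~\ref{W2} hold for all pairs of vertices in~$Y$, and by invariance for all pairs in any~$\gamma Y$. Any two vertices at distance at most $2\sigma$ lie in a common ball of radius~$\sigma$, and hence in some such~$\gamma Y$.
\end{proof}

The main step in the existence proof of~\cite{DJKK} is an immediate consequence.

\begin{corollary}[{\cite{DJKK}}]\label{cor:existence}
If $G$ is connected, locally finite and quasi-transitive, then every two distinguishable tangles of~$G_r$ are distinguished by a separation of bounded order.
\end{corollary}

\begin{proof}
Every connected locally finite graph has a nested set of tight finite-order separations that is invariant under its automorphisms and distinguishes all its distinguishable tangles \cite[Theorem~6.6]{EKT}. By \ref{L:cycles}, \ref{L:lift} and Theorem~\ref{thm:count}\,(ii), such a set for~$G_r$ has only finitely many orbits.
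\end{proof}

\noindent
Given this, $N(G_r)$ is defined and nested by~\cite{CK}, and Lemma~\ref{lem:td} yields its tree-decomposition.

\begin{example}\label{ex:girth}
Let $G$ be finite and connected, with minimum degree at least~$3$ and no short cycle. Then $G_r$ is a tree, so all its tight separations have order~$1$. They are all relevant, since every edge defines a tangle of order~$2$. Two of them can cross only if they have the same separator~$\{v\}$, and the ones that cross no other are the $d(v)$ separations that split off a single component of $G_r-v$. These suffice to distinguish all tangles efficiently, so they form $N(G_r)$. Hence $\|H(G,r)\|=2\|G\|$.

Complete bipartite graphs thus give $\|H(G,r)\|=\Omega(|G|^2)$ for $r\le3$, and incidence graphs of projective planes give $\|H(G,r)\|=\Omega(|G|^{3/2})$ for $r\le5$.

We could instead choose $2d(v)-3$ nested separations at every vertex~$v$, invariantly under $\cD_r(G)$. This gives $4\|G\|-3|G|$ orbits. So the bound $4\|G\|-|G|$ that Theorem~\ref{thm:count}\,(i) yields for arbitrary~$N$ has the best possible leading constant.\qed
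\end{example}

\section{Deck groups of local coverings}\label{sec:deck}

\noindent
In this section we collect three tools for Theorems \ref{main:lower} and~\ref{main:undec}. The first relates the tree~$T$ of Section~\ref{sub:model} to the structure of the group $\cD_r(G)$.

\begin{lemma}\label{lem:stab}
Let $G$ be finite and connected. Under the action of $\cD_r(G)$ on~$T$, the stabiliser of an edge~$e$ has order at most~$|S_e|$. The stabiliser of a node is finitely generated and has at most one end.
\end{lemma}

\begin{proof}
Deck transformations act freely on~$G_r$, so the stabiliser of~$e$ acts freely on~$S_e$. The second assertion is trivial if $G_r$ is finite. Otherwise \ref{L:N} allows us to apply \cite[Lemma~7.12]{DJKK} with $N_{\rm end}=N(G_r)$. That lemma provides, for every node~$t$, a connected subgraph of~$G_r$ that is finite or one-ended and on which the stabiliser of~$t$ acts with finitely many vertex orbits. This action is free, so the assertion follows from the \v Svarc--Milnor lemma.
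\end{proof}

Our second tool realises a given presentation by a graph. The point is that the relations that come from the short cycles of a given graph~$F$ cost nothing extra. When the edges of~$F$ are oriented, we read each cycle of~$F$ as a word in $E(F)$.

\begin{lemma}\label{lem:realise}
Fix $r\ge3$. Let $F$ be a finite simple graph, possibly empty, with oriented edges. Let $\langle\,S\sqcup E(F)\mid\cR\,\rangle$ be a finite presentation of length~$\lambda$. Then one can construct a finite connected simple graph~$G$ with $\|G\|=O(|F|+\lambda)$ and
\[
\cD_r(G)\cong\langle\,S\sqcup E(F)\mid\cR,\ \text{the short cycles of }F\,\rangle .
\]
\end{lemma}

\begin{proof}
Add to~$F$ a new vertex~$o$, a new path of length~$r$ from~$o$ to each vertex of~$F$, and a new cycle of length $r+1$ through~$o$ for each element of~$S$. All the short cycles of the resulting graph~$G'$ lie in~$F$. The group $\pi_1(G',o)$ is free on $S\sqcup E(F)$, and each generator is a closed walk of length $r+1$ or $2r+1$.

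Each non-empty relator in~$\cR$ thus defines a closed walk $(w_i)_{i\in\Z/l\Z}$ in~$G'$ with $l\ge4$. Attach a triangulated disc along it as follows. Write $(i,0):=w_i$, and add new vertices $(i,k)$ for $1\le k\le r$ and a new \emph{apex}~$a$. For all~$i$ and all $0\le k<r$ add the triangles
\[
\{(i,k),(i+1,k),(i+1,k+1)\},\quad\{(i,k),(i,k+1),(i+1,k+1)\},\quad\{(i,r),(i+1,r),a\}.
\]
Finally, attach a 2-cell along every short cycle of~$F$. The resulting complex~$\Delta$ has the stated group as its fundamental group. Its 1-skeleton~$G$ is simple and has $O(|F|+\lambda)$ edges.

All the 2-cells of~$\Delta$ are bounded by short cycles. So it remains to show that every short cycle~$C$ of~$G$ is null-homotopic in~$\Delta$. If $C$ avoids~$G'$, it lies in the interior of one disc. If $C$ meets~$G'$, it contains no apex, since these have distance $r+1$ from~$G'$. The retraction $(i,k)\mapsto w_i$ then homotopes~$C$ to a closed walk of length at most~$r$ in~$G'$. Such a walk is a product of conjugates of short cycles of~$G'$, which bound 2-cells.
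\end{proof}

Our third tool makes presentations short. It combines the Higman--Neumann--Neumann embedding with Higman's theorem~\cite{Higman} that every finitely generated, recursively presented group embeds in a finitely presented group; see \cite[Chapter~IV]{LS} for both.

\begin{lemma}\label{lem:higman}
Let $\mathcal A$ be a group presented by generators $\xi_1,\xi_2,\dots$ and a recursively enumerable set of relators. Then $\mathcal A$ embeds in an infinite group~$U$ that has, for every $n\ge1$, a presentation of length $O(n)$ whose generators include $\xi_1,\dots,\xi_n$. This presentation can be computed from~$n$.
\end{lemma}

\begin{proof}
In the free product of~$\mathcal A$ with the free group on $a$ and~$b$, each of the families $(b^{-i}ab^i)_{i\ge1}$ and $(\xi_i\,a^{-i}ba^i)_{i\ge1}$ freely generates a free subgroup. Form the HNN extension in which a stable letter~$\tau$ conjugates the first family to the second. It contains~$\mathcal A$, and
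\[
\xi_i=\tau^{-1}b^{-i}ab^i\,\tau\,a^{-i}b^{-1}a^i .
\]
So it is generated by $a,b,\tau$ and recursively presented, and it embeds in a finitely presented group~$U$.

Fix a finite presentation of~$U$ whose generators include $a,b,\tau$. For $i=1,\dots,n$ add generators for $a^i$, $b^i$ and~$\xi_i$. Each can be defined by one relator of bounded length in the earlier generators.
\end{proof}

\section{Long splittings from few edges}\label{sec:long}

\noindent
We now prepare the proof of Theorem~\ref{main:lower}. We need a graph with many more short cycles than edges, all of a prescribed shape, and a group in which each of these cycles can do some work.

\subsection{Graphs with many polygons}

Fix an integer $h\ge4$; implied constants may depend on~$h$. Let $g\ge1$ and $[g]:=\{1,\dots,g\}$.

We start with a finite group that has no short relations, obtained as by Margulis~\cite{Margulis}. The matrices $x=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $y=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free group. Hence so do the matrices $y^{-i}xy^i$ with $1\le i\le(h-1)g$, whose entries are $O(g^2)$. Rename these as $\alpha_{l,j}$, where $l\in[h-1]$ and $j\in[g]$. Let $M$ be the least power of~$2$ such that no non-empty reduced word of length at most~$2h$ in the $\alpha_{l,j}$ is the identity modulo~$M$. Then $M=O(g^{4h})$. Put
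\[
Q:=\SL_2(\Z/M\Z)^{2h}.
\]
The order of~$Q$ is non-decreasing in~$g$, and $|Q|\le M^{8h}=O(g^{32h^2})$.

Index the coordinates of~$Q$ by $a\in\Z/2h\Z$. For $k\in\Z/2h\Z$ and $j\in[g]$ define $\theta(k,j)\in Q$ by
\[
\theta(k,j)_a:=\begin{cases}
\alpha_{l,j}&\text{if $k=a+l$ with $l\in[h-1]$,}\\
\alpha_{l,j}^{-1}&\text{if $k=a-l$ with $l\in[h-1]$,}\\
1&\text{if $k\in\{a,a+h\}$.}
\end{cases}
\]
Let $F_g$ be the graph on $\Z/2h\Z\times Q$ that has, for all $k$, $q$ and~$j$, an edge oriented from $(k-1,q)$ to $(k,q\,\theta(k,j))$. We say that this edge lies in \emph{layer}~$k$ and has \emph{label}~$j$. We number the layers $1,\dots,2h$ and put $V_k:=\{k\}\times Q$. Every vertex in $V_{k-1}\cup V_k$ is incident with exactly one edge of each label in layer~$k$.

Given $i,j\in[g]$, start at a vertex in~$V_0$ and walk through the layers $1,\dots,2h$, using label~$j$ in the odd layers and label~$i$ in the even layers. This walk is closed. Indeed, the layers $a+l$ and $a-l$ receive the same label, so in coordinate~$a$ the product of the~$\theta$'s along the walk cancels cyclically. We call the resulting cycle a \emph{polygon of type~$i$}.

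\begin{lemma}\label{lem:polygons}
The graph~$F_g$ is simple. It has $2h|Q|g$ edges and $|Q|g^2$ polygons, and every edge in an odd layer lies on exactly one polygon of each type. The polygons are its only cycles of length at most $2h+1$.
\end{lemma}

\begin{proof}
The counts and the assertion about types are immediate from the construction. Let $C$ be a cycle of length at most $2h+1$; we allow length~$2$. As $F_g$ is bipartite, $C$~has length at most~$2h$. In each coordinate~$a$ it spells a word~$C_a$ in the $\alpha_{l,j}^{\pm1}$ that is the identity modulo~$M$. By the choice of~$M$, every $C_a$ is freely trivial. The numbers of edges of~$C$ in the various layers all have the same parity.

Suppose they are odd. Then $C$ has one edge in each layer~$k$, with label~$j_k$ say. Read from its vertex in~$V_a$, the word~$C_a$ is
\[
\alpha_{1,j_{a+1}}\cdots\alpha_{h-1,j_{a+h-1}}\;\alpha_{h-1,j_{a-h+1}}^{-1}\cdots\alpha_{1,j_{a-1}}^{-1}.
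\]
Hence $j_{a+1}=j_{a-1}$ for all~$a$, and $C$ is a polygon.

Suppose they are even. Then the layers that $C$ uses are $a+1,\dots,a+h'$ for some~$a$ and some $h'\le h$. If $h'<h$, every edge of~$C$ contributes a letter to~$C_a$, and this letter determines its layer, label and direction. As $C$ does not backtrack, $C_a$~is reduced and non-empty, a contradiction. If $h'=h$, then $C$ has exactly two edges in layer $a+1$. They meet in~$V_a$, so they have different labels. If $j$ is one of these labels, then $\alpha_{1,j}^{\pm1}$ occurs exactly once in~$C_a$, again a contradiction.
\end{proof}

\subsection{A chain of finite groups}\label{sub:chain}

Groups with few generators and long splittings over finite subgroups go back to Dunwoody's inaccessible group~\cite{Dun93}; chains of finite $p$-groups were used in a similar way by Wilkes~\cite{Wilkes}. We need a chain in which every term costs just one commutator relation.

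Let $R\ge1$. Let $Z$ be the additive group of $\F_3[\zeta]/(\zeta^R)$, with basis $z_s:=\zeta^s$ for $0\le s<R$. Let $\langle c\rangle$ be a cyclic group of order~$3^R$, with $c$ acting on~$Z$ as multiplication by $1+\zeta$. This is possible since $(1+\zeta)^{3^R}=1$. Let $W$ be an $\F_3$-vector space with basis $w_0,\dots,w_{R-1}$. From now on we write all groups multiplicatively. For $0\le s\le R$ put
\[
Z_s:=\langle z_i:i\ge s\rangle,\qquad W_s:=\langle w_i:i<s\rangle .
\]
For $s<R$, the group~$Z_s$ is generated by the conjugates of~$z_s$ under $\langle c\rangle$. In the finite 3-group $(Z\rtimes\langle c\rangle)\times W$ consider the subgroups
\[
K_s:=(Z_s\rtimes\langle c\rangle)\times W_s\quad(0\le s\le R),\qquad
L_s:=(Z_s\rtimes\langle c\rangle)\times W_{s+1}\quad(0\le s<R).
\]
Both $K_s$ and $K_{s+1}$ have index~$3$ in~$L_s$. Note that $K_0=Z\rtimes\langle c\rangle$ and $K_R=\langle c\rangle\times W$.

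Let $U\ge K_0$ and $U'\ge K_R$ be any groups, and write $c'$ for the copy of~$c$ in~$U'$. Put
\[
\Lambda:=U*_{K_0}L_0*_{K_1}L_1*_{K_2}\cdots*_{K_{R-1}}L_{R-1}*_{K_R}U' .
\]

\begin{lemma}\label{lem:chain}
The group~$\Lambda$ is isomorphic to the quotient of $U*U'$ by the relations $c=c'$ and $[z_s,w_s]=1$ for $0\le s<R$.
\end{lemma}

\begin{proof}
Let $\Lambda'$ be this quotient. The relations hold in~$\Lambda$, so there is a natural map $\Lambda'\to\Lambda$. It is onto, since the $L_s$ are generated by elements of $U$ and~$U'$.

In~$\Lambda'$ the element~$w_i$ commutes with $c$ and with~$z_i$, and hence with all of~$Z_i$. So $W_{s+1}$ commutes with $Z_s\rtimes\langle c\rangle$, which gives homomorphisms $L_s\to\Lambda'$. On the groups~$K_s$ these agree with each other and with the natural maps from $U$ and~$U'$. They thus define an inverse $\Lambda\to\Lambda'$.
\end{proof}

\begin{lemma}\label{lem:many}
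If $G$ is a finite connected graph with $\cD_r(G)\cong\Lambda$, then $H(G,r)$ has at least $R$ nodes.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the Bass--Serre tree of the splitting that defines~$\Lambda$, and let $a_s$ be its vertex with stabiliser~$L_s$. This is the only vertex of~$\Sigma$ that $L_s$ fixes, because the stabilisers of the edges at~$a_s$ are smaller than~$L_s$.

The group~$L_s$ also acts on~$T$. As its order is finite and odd, it fixes a node~$t_s$. Suppose that $t_s=\gamma t_{s'}$ for some $\gamma\in\Lambda$. The stabiliser of~$t_s$ then contains both $L_s$ and $\gamma L_{s'}\gamma^{-1}$. By Lemma~\ref{lem:stab} and~\ref{E} it fixes a vertex of~$\Sigma$. Hence $a_s=\gamma a_{s'}$, which implies $s=s'$. So $t_0,\dots,t_{R-1}$ lie in distinct orbits.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\noindent
We now put the pieces together. By \ref{L:cycles} and~\ref{L:N}, Theorem~\ref{thm:count} applies to $X=G_r$ and $N=N(G_r)$ with any group of automorphisms of~$G_r$ that has finitely many vertex orbits.

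\subsection{The upper bounds}

The random choice in the proof of~(ii) below is a standard device from the theory of sparse covers and distance oracles; compare~\cite{TZ}.

\begin{proof}[Proof of Theorem~\ref{main:upper}]
Let $n:=|G|$, $m:=\|G\|$ and $\Gamma:=\cD_r(G)$. The $\Gamma$-orbits of vertices and edges of~$G_r$ correspond to the vertices and edges of~$G$, and the covering preserves degrees. So for $r\le7$, Theorem~\ref{thm:count}\,(i) gives $\|H(G,r)\|\le2m+(2m-n)$. This is~(i).

For~(ii) let $r\ge4$, and note that $2\sigma\le r/2$. Fix a lift~$\hat v$ of every vertex $v\in G$. Select each vertex of~$G$ independently with probability~$q$. Let $\cY$ consist of the balls $B_{G_r}(\hat u,2\sigma)$ for all selected~$u$, and the balls $B_{G_r}(\hat v,\sigma)$ for all~$v$ such that $B_G(v,\sigma)$ contains no selected vertex.

If $B_G(v,\sigma)$ contains a selected vertex~$u$, then every lift of~$v$ has distance at most~$\sigma$ from some lift of~$u$. Its ball of radius~$\sigma$ then lies in a translate of $B_{G_r}(\hat u,2\sigma)$. So $\cY$ satisfies the premise of Theorem~\ref{thm:count}\,(ii).

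Put $b_v:=|B_G(v,\sigma)|$. By~\ref{L:balls}, the expected value of $\sum_{Y\in\cY}|Y|$ is at most
\[
qn\cdot n+\sum_{v\in G}b_v(1-q)^{b_v}\le qn^2+\frac{n}{\mathrm e\,q}\,,
\]
since $x\,\mathrm e^{-qx}\le1/(\mathrm e\,q)$ for all $x\ge0$. For $q=(\mathrm e\,n)^{-1/2}$ this equals $2\,\mathrm e^{-1/2}n^{3/2}$, which is less than $\frac43n^{3/2}$. Some choice of~$\cY$ is at least this good, and Theorem~\ref{thm:count}\,(ii) gives $\|H(G,r)\|\le4n^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:qt}]
Let $\hat\Gamma$ be the group of all lifts to~$G_r$ of elements of~$\Gamma$. By~\ref{L:lift} we have $\hat\Gamma/\cD_r(G)\cong\Gamma$. So the $\hat\Gamma$-orbits of vertices and edges of~$G_r$ correspond to the $\Gamma$-orbits of vertices and edges of~$G$. Likewise, the $\hat\Gamma$-orbits in $N(G_r)$ correspond to the $\Gamma$-orbits of edges of $H(G,r)$.

Apply Theorem~\ref{thm:count}\,(ii) to~$\hat\Gamma$, with one ball of radius~$\sigma$ around a lift of each~$v_i$. As $\sigma\le r/2$, the first assertion follows from~\ref{L:balls}. A Cayley graph has one orbit of vertices, of degree $2|S|$, and $|S|$ orbits of edges. So for $r\le7$, Theorem~\ref{thm:count}\,(i) gives the bound $4|S|-1$.
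\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{main:lower}]
Fix $r\ge8$; implied constants may depend on~$r$. If $r<32$, let $h:=\lfloor r/2\rfloor$ and $\kappa:=1$. Otherwise let $h:=4$ and $\kappa:=\lfloor r/8\rfloor$. In both cases $4\le h\le15$ and $2h\kappa\le r<(2h+2)\kappa$. Let $g$ be a power of~$2$, and let $F$ be obtained from~$F_g$ by replacing each edge with an oriented path of length~$\kappa$. By Lemma~\ref{lem:polygons}, the short cycles of~$F$ are exactly the subdivided polygons.

Let $R:=|Q|g^2$, and number the polygons $P_0,\dots,P_{R-1}$ in some effective way. For an edge~$e$ in an odd layer of~$F_g$ and $i\in[g]$, let $s(e,i)$ be the number of the polygon of type~$i$ through~$e$. We use the groups of Section~\ref{sub:chain} for this~$R$. Our aim is to make $P_s$ spell a conjugate of $[z_s,w_s]=z_sw_sz_s^{-1}w_s^{-1}$.

\medskip
\emph{Step 1: two groups with few generators.}
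Put
\[
u_{1,s}:=z_s,\qquad u_{3,s}:=w_s,\qquad u_{5,s}:=z_s^{-1},\qquad u_{7,s}:=w_s^{-1}.
\]
For $k\in\{1,3,5,7\}$ and every edge~$e$ in layer~$k$ let $y_e:=u_{k,s(e,1)}$. A polygon has only one edge in layer~$k$. So for fixed $k$ and~$i$ the elements $u_{k,s(e,i)}$, with $e$ in layer~$k$, are linearly independent in $Z$ or in~$W$. We may therefore form HNN extensions with stable letters $x_{k,i}$ such that
\begin{equation}\label{eq:conj}
x_{k,i}\,y_e\,x_{k,i}^{-1}=u_{k,s(e,i)}\quad\text{for all edges $e$ in layer $k$.}
\end{equation}
Let $A_g$ be the multiple HNN extension of~$K_0$ by all the $x_{k,i}$ with $k\in\{1,5\}$. Let $B_g$ be the multiple HNN extension of~$K_R$ by all the $x_{k,i}$ with $k\in\{3,7\}$. By~\eqref{eq:conj}, each of these groups is generated by its copy of~$c$, its elements~$y_e$ and its stable letters. These are $O(|Q|g)$ generators, and finite presentations on them can be computed from~$g$.

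\medskip
\emph{Step 2: short presentations.}
Let $\mathcal A$ be the free product of all the groups $A_g$ and~$B_g$, where $g$ ranges over the powers of~$2$. List their generators from Step~1 in order of increasing~$g$. As $|Q|$ is non-decreasing in~$g$, the generators of $A_g$ and~$B_g$ are among the first $O(|Q|g)$ in this list.

Apply Lemma~\ref{lem:higman} to~$\mathcal A$, and take two copies $U$ and~$U'$ of the group obtained. Then $K_0\le A_g\le U$ and $K_R\le B_g\le U'$. Moreover, $U$ and~$U'$ have presentations of length $O(|Q|g)$ whose generators include those of $A_g$ and~$B_g$, respectively.

\medskip
\emph{Step 3: the graph.}
For an edge~$e$ of~$F_g$ in layer~$k$ with label~$i$ let
\[
\psi(e):=\begin{cases}
y_e&\text{if $k\in\{1,3,5,7\}$,}\\
x_{k-1,i}^{-1}\,x_{k+1,i}&\text{if $k\in\{2,4,6\}$,}\\
x_{7,i}^{-1}\,x_{1,i}&\text{if $k=8$,}\\
1&\text{if $k>8$.}
\end{cases}
\]
Suppose that $P_s$ has type~$i$ and edges $e_1,\dots,e_{2h}$, with $e_k$ in layer~$k$. By~\eqref{eq:conj}, we have in $U*U'$
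\begin{equation}\label{eq:comm}
\psi(e_1)\cdots\psi(e_{2h})=x_{1,i}^{-1}\Big(\prod_{k=1,3,5,7}x_{k,i}\,y_{e_k}\,x_{k,i}^{-1}\Big)x_{1,i}=x_{1,i}^{-1}\,[z_s,w_s]\,x_{1,i}.
\end{equation}

Apply Lemma~\ref{lem:realise} to~$F$, with $S$ the set of generators of $U$ and~$U'$. Let $\cR$ consist of the relators of $U$ and~$U'$, the relation $c=c'$, and the following relations for every edge~$e$ of~$F_g$: the first edge of its subdividing path equals $\psi(e)$, and the other edges of this path equal~$1$. This presentation has length $O(|Q|g)$. So we obtain a connected simple graph~$G$ with $\|G\|=O(|Q|g)$.

Eliminate the generators in $E(F)$ from the resulting presentation of $\cD_r(G)$. By~\eqref{eq:comm}, the short cycles of~$F$ turn into the relations $[z_s,w_s]=1$ for $0\le s<R$. Hence $\cD_r(G)\cong\Lambda$ by Lemma~\ref{lem:chain}.

\medskip
As $H(G,r)$ is connected, Lemma~\ref{lem:many} now gives $\|H(G,r)\|\ge|Q|g^2-1=\Omega(g\,\|G\|)$. Since $h\le15$, we also have $\|G\|=O(g^{32h^2+1})=O(g^{7201})$. So $\|H(G,r)\|\ge\|G\|^{1+\varepsilon}$ with $\varepsilon=10^{-4}$ for all large enough~$g$. As $\|H(G,r)\|\to\infty$, the graphs~$G$ become arbitrarily large.
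\end{proof}

\subsection{Non-computability}

By Lemma~\ref{lem:realise} with $F$ empty, we can compute from any finite presentation a finite connected graph~$G$ such that $\cD_r(G)$ is the group presented.

\begin{proof}[Proof of Theorem~\ref{main:undec}]
(i) By the Adian--Rabin theorem \cite[Chapter~IV]{LS}, no algorithm decides whether a finite presentation defines the trivial group. Given a finitely presented group~$\Pi$, compute a graph~$G$ with $\cD_r(G)\cong(\Pi*\Pi)\times\Z$.

If $\Pi$ is non-trivial, this group has one end. By Lemma~\ref{lem:stab} and~\ref{E} it fixes a point of~$T$, which must be a node since edge stabilisers are finite. Root $T$ at this node. The edge orbits then correspond bijectively to the orbits of nodes other than the root. So the finite connected graph $H(G,r)$ is a tree.

If $\Pi$ is trivial, then $\cD_r(G)\cong\Z$. Every non-trivial subgroup of~$\Z$ has two ends, so by Lemma~\ref{lem:stab} all node and edge stabilisers are trivial. Then $T\to H(G,r)$ is a covering with deck group~$\Z$, and $H(G,r)$ is not a tree.

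(ii) Let $\mathcal A$ have generators $\xi_1,\xi_2,\dots$ and a relator $\xi_i^{n_i}$ whenever the $i$th Turing machine halts on empty input after exactly $n_i\ge1$ steps. Let $U$ be the group given by Lemma~\ref{lem:higman}. From~$i$ we can compute a graph~$G$ with
\[
\cD_r(G)\cong(U\times\Z)*_{\langle\xi_i\rangle}(U\times\Z).
\]
Suppose that the $i$th machine halts. Then $\xi_i$ has order~$n_i$, so $\cD_r(G)$ has more than one end by~\ref{E}. Each of its two factors has one end, and thus fixes a node of~$T$ as in~(i). These two nodes differ, since by Lemma~\ref{lem:stab} no node is fixed by all of $\cD_r(G)$. So $\xi_i$ fixes an edge~$e$ between them, and $|S_e|\ge n_i$ by Lemma~\ref{lem:stab}. A computable bound on the orders in $N(G_r)$ would therefore solve the halting problem.
\end{proof}

\end{document}
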